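\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\wt}{wt}
\newcommand{\MP}[1]{\mathcal{#1}}
\newcommand{\uh}{{\restriction}}
\newcommand{\leqK}{\leq_K}
\newcommand{\m}{\mathbf{m}}

\title{Randomness deficiency and minimal $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence $X$ is \emph{$K$-reducible} to a sequence $Y$ if, up to an additive constant, the randomness deficiency $n-K(Y\uh n)$ of each initial segment of $Y$ is at most that of the corresponding initial segment of $X$. We prove that there is a minimal $K$-degree, settling a question left open by the constructions of minimal $rK$-degrees and minimal $C$-degrees. In fact, every infinite computable set has subsets in continuum many minimal $K$-degrees, and every Martin-L\"of random sequence bounds continuum many minimal $K$-degrees. The main tool is a dichotomy for closed relations that do not increase initial segment complexity, which we prove by carrying out the golden run method on a tree.
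\end{abstract}

\maketitle

\section{Introduction}

H\"olzl and Shafer~\cite{HS} study how the randomness deficiency of a sequence, and the computations that use it as advice, depend on the universal Martin-L\"of test with which it is measured. One may also fix the method of measurement and vary the sequence. By the Levin--Schnorr theorem, the numbers $n-K(X\uh n)$, where $K$ is prefix-free complexity, determine a universal test. Downey, Hirschfeldt, and LaForte~\cite{DHL} write $X\leqK Y$ if $K(X\uh n)\leq K(Y\uh n)+O(1)$, that is, if $Y$ is at most as deficient as $X$ at every length. The induced degrees are the \emph{$K$-degrees}, and the least of them consists of the $K$-trivial sequences.

A basic question about this scale of randomness is whether it has a first step. Is there a \emph{minimal} $K$-degree, a non-zero degree with only the least degree strictly below it? The following simple example shows that a sequence which can recognize its own complexity is never minimal.

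\begin{Example}\label{ex-Complete}
Let $Y\geq_{\mathrm T}0'$ be a sequence that is not $K$-trivial. Then $Y$ computes $K$. Define $X$ bit by bit, in phases. In phase $2i$, copy the bits of $Y$ while searching for a $k$ with $K(X\uh k)>K(k)+i$. In phase $2i+1$, write zeros while searching for a $k$ with $K(Y\uh k)>K(X\uh k)+i$. Before defining $X(n)$, allow the search $n$ steps and the oracle $Y\uh n$.

Each phase ends, because neither $Y$ nor any finite variant of it is $K$-trivial. As $X\uh n$ is uniformly computable from $Y\uh n$, we have $X\leqK Y$. The even phases ensure that $X$ is not $K$-trivial, and the odd phases ensure that $Y\not\leq_K X$.\qed
\end{Example}

The question has been answered for two neighbouring reducibilities. Raichev and Stephan~\cite{RS} construct a minimal $rK$-degree, and Merkle and Stephan~\cite{MS} construct a minimal degree for the plain complexity $C$. For the $K$-degrees, Csima and Montalb\'an~\cite{CM} construct a minimal pair, and Liu~\cite{Liu} shows that there is no maximal degree. Wang~\cite{Wang} restricts the possible initial segment complexity of a minimal $K$-degree and leaves its existence open. See~\cite{Bar,MN} for further background. We prove the following.

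\begin{Theorem}\label{thm-Main}
There is a minimal $K$-degree. Moreover, the subsets of any infinite computable set represent continuum many minimal $K$-degrees.
\end{Theorem}

The difficulty particular to $K$ is that a reduction does not provide a Turing functional to which a splitting argument could be applied. For instance, there are non-computable $K$-trivial sequences, and these are reducible to the empty set. A reduction only suggests values for $X\uh n$, and it may replace them whenever our approximation to $K(Y\uh n)$ drops. On the other hand, to prove that $Y\leqK X$ we must compress the initial segments of $Y$, and the weight spent on a splitting is lost if the splitting later disappears.

In Section~\ref{sec-Bounded}, we state a dichotomy, Theorem~\ref{thm-Dichotomy}, that takes the place of the splitting lemma in Spector's construction of a minimal Turing degree~\cite{Spector}. In Section~\ref{sec-Construction}, we describe a system of procedures, each of which builds a splitting tree and calls the others to certify its nodes. In Section~\ref{sec-Golden}, we show that one of these procedures succeeds. Nested procedures of this kind come from the decanter method of Downey, Hirschfeldt, Nies, and Stephan~\cite{DHNS} and the golden run method of Nies~\cite{Nies}, where they are applied to a single $K$-trivial sequence. Here they are applied to all branches of a tree at once. Finally, in Section~\ref{sec-Minimal}, we deduce Theorem~\ref{thm-Main} by forcing with continuous maps that do not increase complexity.

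\section{Preliminaries}

\subsection{Prefix-free complexity}
Our notation follows Downey and Hirschfeldt~\cite{DH}. We write $\sigma\preceq\tau$ if the string $\tau$ extends $\sigma$, and $\sigma\prec X$ if $\sigma$ is an initial segment of $X\in2^\omega$. The \emph{cone} $[\sigma]$ is $\{X:\sigma\prec X\}$. Subsets of $\omega$ are identified with elements of $2^\omega$.

Let $\m(\sigma)=2^{-K(\sigma)}$, so that $\sum_\sigma\m(\sigma)\leq1$. Fix a computable non-decreasing approximation $\m_s(\sigma)$ to $\m(\sigma)$ by non-negative rationals. We use two standard facts, both of which can be found in~\cite[Chapter~3]{DH}.
\begin{itemize}
\item \emph{The coding theorem.} If $q\colon2^{<\omega}\to[0,\infty)$ is left-c.e.\ and $\sum_\sigma q(\sigma)<\infty$, then there is a $\kappa>0$ such that $\m(\sigma)\geq\kappa q(\sigma)$ for all $\sigma$.
\item \emph{The counting theorem.} There is a constant $a$ such that, for all $n$ and $c$, at most $2^{c+a}$ strings $\sigma$ of length $n$ satisfy $K(\sigma)\leq K(n)+c$.
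\end{itemize}

\subsection{The $K$-degrees}
For $Y\in2^\omega$ and $c\in\omega$, let
\[
\MP L_c(Y)=\{X\in2^\omega:\forall n\,(K(X\uh n)\leq K(Y\uh n)+c)\}.
\]
Thus $X\leqK Y$ if and only if $X\in\MP L_c(Y)$ for some $c$. A sequence $X$ is \emph{$K$-trivial} if $K(X\uh n)\leq K(n)+O(1)$. By the counting theorem, there are only countably many such sequences.

\begin{Definition}
An infinite computable set $E=\{e_0<e_1<\cdots\}$ is \emph{sparse} if $e_{i+1}-e_i\geq2^{i+1}$ for all $i$.
\end{Definition}

Every infinite computable set has a sparse subset. The next lemma is a known observation (compare~\cite{BV,MS}).

\begin{Lemma}\label{lem-Finite}
If $Y$ is a subset of a sparse set, then $\MP L_c(Y)$ is finite for every $c$.
\end{Lemma}

\begin{proof}
Let $Y\subseteq\{e_0<e_1<\cdots\}$, and let $n_i=e_i+1+\sum_{j\leq i}Y(e_j)2^j$. Then $e_i<n_i\leq e_{i+1}$, so $Y\uh n_i$ is uniformly computable from $n_i$. Hence $K(Y\uh n_i)\leq K(n_i)+O(1)$. By the counting theorem, the number of strings $X\uh n_i$ with $X\in\MP L_c(Y)$ is bounded independently of $i$.
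\end{proof}

\section{Relations that do not increase complexity}\label{sec-Bounded}

\begin{Definition}{\ }
\begin{itemize}
\item A set $\MP C\subseteq2^\omega\times2^\omega$ is \emph{$K$-bounded} if there is a $c$ such that $X\in\MP L_c(Z)$ for all $(Z,X)\in\MP C$. It is \emph{total} if $\forall Z\,\exists X\,((Z,X)\in\MP C)$.
\item A \emph{$K$-map} is a continuous function $G\colon2^\omega\to2^\omega$ that has a $K$-bounded graph and is not constant on any cone.
\end{itemize}
\end{Definition}

By continuity, a $K$-map takes infinitely many values on every cone. No effectivity is assumed in these definitions or in the following theorem.

\begin{Theorem}\label{thm-Dichotomy}
Let $\MP C\subseteq2^\omega\times2^\omega$ be closed, total, and $K$-bounded. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There are a string $\sigma$ and a $K$-trivial $X$ such that $(Z,X)\in\MP C$ for all $Z\in[\sigma]$.
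\item There are a $K$-map $G$ and a constant $d$ such that, for every $Z\in\ran G$, there is an $X$ with $(Z,X)\in\MP C$ and $Z\in\MP L_d(X)$.
\end{enumerate}
\end{Theorem}

The proof is completed in Section~\ref{sec-Golden}. Here we isolate the case in which (i) holds.

\begin{Definition}{\ }
\begin{itemize}
\item A \emph{pair} is a pair of strings $\beta=(\sigma_\beta,\rho_\beta)$ with $|\rho_\beta|\leq|\sigma_\beta|$. A pair $\gamma$ \emph{extends} $\beta$ if $\sigma_\beta\preceq\sigma_\gamma$ and $\rho_\beta\preceq\rho_\gamma$.
\item A \emph{fork} over $\beta$ consists of two pairs $\gamma$ and $\delta$ extending $\beta$ such that $|\sigma_\gamma|=|\sigma_\delta|$, $\sigma_\gamma\neq\sigma_\delta$, and $\rho_\gamma$ and $\rho_\delta$ are incompatible. Its \emph{length} is $|\sigma_\gamma|$, and its \emph{position} is the least $p$ with $\sigma_\gamma(p)\neq\sigma_\delta(p)$.
\item A pair $\beta$ is \emph{good} for $\MP C$ if, for every $Z\succ\sigma_\beta$, there is an $X\succ\rho_\beta$ with $(Z,X)\in\MP C$. A fork is \emph{good} if both its members are good.
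\end{itemize}
\end{Definition}

If $\MP C$ is total, then $(\emptyset,\emptyset)$ is good. A good pair remains good when its first coordinate is extended.

\begin{Lemma}\label{lem-Constant}
Let $\MP C$ be as in Theorem~\ref{thm-Dichotomy}. If there is a good pair $(\sigma,\rho)$ with no good fork over it, then \textup{(i)} holds.
\end{Lemma}

\begin{proof}
The second coordinates of the good extensions of $(\sigma,\rho)$ are pairwise compatible. Otherwise we would obtain a good fork by extending first coordinates.

Let $\tau\succeq\sigma$ and $n\geq|\rho|$. For each $\rho'\succeq\rho$ of length $n$, the set $\{Z:(\exists X\succ\rho')((Z,X)\in\MP C)\}$ is closed by compactness. These finitely many sets cover $[\tau]$, so one of them contains a subcone of $[\tau]$. Hence there is a good pair $(\tau',\rho')$ with $\tau'\succeq\tau$, $\rho'\succeq\rho$, and $|\rho'|=n$.

It follows that the second coordinates of the good extensions of $(\sigma,\rho)$ converge to a sequence $X$, and that $(Z,X)$ is in the closure of $\MP C$ for every $Z\succ\sigma$. As $\MP C$ is closed, $(Z,X)\in\MP C$. Taking $Z$ computable shows that $X$ is $K$-trivial.
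\end{proof}

\section{Certified splitting trees}\label{sec-Construction}

We want to build a tree of forks and to pass the weight $\m(X\uh n)$ on to the string $Z\uh n$ that corresponds to $X\uh n$ in the tree. Weight passed on at a node that has no good extension is wasted, and we cannot recognize such nodes. So, before relying on a node $\nu$, we make some long extensions of $\sigma_\nu$ compressible. A $K$-bounded relation must then make corresponding strings of the same lengths compressible. If $\nu$ has no good extension, then some of these do not extend $\rho_\nu$. Nesting this test shows that if every procedure wasted too much, then too many strings would become compressible.

For each $b\in\omega$, we describe a computable construction, called \emph{construction $b$}. It does not depend on $\MP C$.

\subsection{Probes and runs}
The construction creates \emph{probes}. These are strings $\mu$ of pairwise distinct lengths, each with a positive rational weight $\wt(\mu)$. A string $\xi$ is an \emph{answer} to $\mu$ at stage $s$ if
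\[
|\xi|=|\mu|\quad\text{and}\quad\m_s(\xi)>4^{-b}\wt(\mu).
\]
An answer remains an answer at all later stages.

Probes are created by runs of procedures $P(k,\beta,w)$. Here $k\in\omega$ is the \emph{level}, the pair $\beta$ is the \emph{base}, and $w$ is a positive rational. The probes \emph{of} a run are those created by it or by the runs that it calls, directly or indirectly. They all extend $\sigma_\beta$. A run may \emph{return}. When it does, all unfinished runs that it has called, directly or indirectly, are \emph{halted}. Every run in progress takes one step at each stage. Construction $b$ consists of the single call
\[
P\bigl(33\cdot4^b,(\emptyset,\emptyset),1/2\bigr),
\]
which we refer to as the \emph{top run}.

A run of $P(0,\beta,w)$ creates one probe of weight $w$ that extends $\sigma_\beta$ and has a new length. Then it returns. A run of $P(k+1,\beta,w)$ has two components that work side by side: its suppliers and its tree.

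\subsection{The suppliers}
Let $\beta_0,\beta_1,\dots$ effectively list the pairs extending $\beta$, and let $w_i=2^{-i-4}w/(k+1)$. At the $i$th stage of the run, the \emph{supplier} of $\beta_i$ calls $P(k,\beta_i,w_i)$. If this call returns, then its probes form a \emph{batch}, which is delivered to the supplier's \emph{stock}. The tree component withdraws \emph{portions}, that is, rational fractions of batches, from the stocks. Whenever a supplier's batch has been completely withdrawn, the supplier makes the same call again.

A probe in a batch of the supplier of $\beta_i$ is \emph{spoiled} (for the present run) once it has an answer that extends $\rho_\beta$ but does not extend $\rho_{\beta_i}$. If a portion is the fraction $x$ of a batch, then its \emph{weight} is $x$ times the weight of all probes in the batch. Its \emph{spoiled weight} is $x$ times the weight of the spoiled probes in the batch.

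The run returns as soon as the batches delivered to its suppliers have total weight at least~$w$.

\subsection{The tree}
Let $u=w/40$. The run builds a tree whose nodes are copies of pairs. The root is $\beta$, and the tree grows by attaching a fork to a node, whereby the members of the fork become children of that node. Every node $\nu$ other than the root holds a \emph{deposit}, consisting of portions withdrawn from suppliers of pairs that extend $\nu$. We identify a deposit with its weight when comparing sizes.

A node is \emph{alive} until it is declared \emph{dead}. An attached fork is \emph{active} if at least one of its members is alive, and \emph{intact} if both are. Forks are attached only to living nodes with no living children, so each node carries at most one active fork. The \emph{height} $h(\pi)$ of a living node $\pi$ is the number of intact forks having a member on the path from the root to $\pi$, inclusive. We say that these forks lie \emph{on the path to} $\pi$.

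Let $F$ be an active fork attached to $\pi$. Let $A(F)$ be the set of strings $\zeta$ such that $|\zeta|$ is greater than $|\sigma_\pi|$ and at most the length of $F$, and such that at least one of the following holds.
\begin{enumerate}[(A)]
\item $\rho_\pi\preceq\zeta$.
\item $\zeta(p)=\sigma_\pi(p)$ whenever $p$ is the position of an intact fork on the path to $\pi$.
\end{enumerate}
The run works in rounds, and the \emph{target} of $F$ during round $r$ is
\[
t(F)=u\sum_{\zeta\in A(F)}\m_r(\zeta)+
\begin{cases}
u\,4^{-h(\pi)}&\text{if $F$ is intact,}\\
0&\text{otherwise.}
\end{cases}
\]
These notions always refer to the current state of the tree. While $F$ is active, $A(F)$ can only grow and $h(\pi)$ can only decrease.

There are two basic operations, each of which takes one stage.
\begin{itemize}
\item \emph{Weeding.} For each living node $\nu$ other than the root, consider all deposits on $\nu$ and on its descendants, living or dead. If at least half of their total weight is spoiled, then declare $\nu$ and all its descendants dead.
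\item \emph{Funding.} This applies to one member of a fork, or to both members when their deposits are equal, and to a given target. Add the same weight to the deposit of each member concerned, withdrawing from the suppliers of pairs that extend that member. Add as much as the stocks allow without exceeding the target.
\end{itemize}
The two members of a fork draw on disjoint sets of suppliers. Hence a funding step either reaches its target or empties all stocks available to one of the members.

Fix an effective list in which every combination of a number and a fork occurs infinitely often. Round $r$ has two parts.

\smallskip\noindent\emph{Part 1.} Weed. As long as there is an active fork $F$ whose living members have deposits less than $t(F)$, take the earliest attached such fork, fund its living members with target $t(F)$, and weed again.

\smallskip\noindent\emph{Part 2.} Let $(j,F)$ be the $r$th entry of the list. If the $j$th node $\pi$ to have entered the tree exists, is alive, has no living children, and $F$ is a fork over $\pi$, then conduct the following \emph{trial}. Start with empty deposits on the members of $F$, and repeatedly fund both members with target $u\,4^{-h(\pi)}$. After each funding step, proceed as follows.
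\begin{itemize}
\item If at least half of one member's deposit is spoiled (in particular, if it is empty), then the trial \emph{fails}, and both deposits are discarded.
\item Otherwise, if the target has been reached, then the trial \emph{succeeds}, and $F$ is attached to $\pi$ together with its deposits.
\item Otherwise, the trial continues.
\end{itemize}
No weeding takes place during Part 2. This completes the construction.

\subsection{Runs that return}
The next two lemmas hold whether or not the base of the run is good.

\begin{Lemma}\label{lem-Accounts}
At any stage of a run of $P(k+1,\beta,w)$, let $D$ be the total weight withdrawn so far, and let $S$ be its spoiled part. Then $D\leq w/4+4S$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq-Targets}
\sum_{F\text{ active}}t(F)\leq4u.
\end{equation}
Suppose that $\zeta\in A(F)\cap A(F')$, where $F$ and $F'$ are distinct active forks, attached to $\pi$ and $\pi'$. The node $\pi'$ is not a descendant of $\pi$, as otherwise the length of $F$ would be at most $|\sigma_{\pi'}|<|\zeta|$. Symmetrically, $\pi$ is not a descendant of $\pi'$. So the paths to $\pi$ and $\pi'$ separate at an intact fork. Therefore $\zeta$ cannot satisfy (A) for both forks, and it cannot satisfy (B) for both. Thus each string belongs to $A(F)$ for at most two active forks, and the first terms of the targets sum to at most $2u$. At most $2^h$ intact forks are attached to nodes of height $h$, so the second terms sum to at most $\sum_h2^hu\,4^{-h}=2u$. This proves~\eqref{eq-Targets}.

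Let $D_{\mathrm{dead}}$ be the total deposit on dead nodes. A dead node whose parent is alive was declared dead because half of the deposits in its subtree were spoiled, and nothing has been deposited in that subtree since. These subtrees partition the dead nodes. Hence at least half of $D_{\mathrm{dead}}$ is spoiled. Likewise, at least a quarter of the total weight $D_{\mathrm{fail}}$ discarded in failed trials is spoiled.

Now consider a living member $\nu$ of a fork $F$. While $F$ is intact, its members have equal deposits and $t(F)$ does not decrease, so the deposit on $\nu$ is at most $t(F)$. After the sibling of $\nu$ has died, $t(F)$ again does not decrease. So the deposit on $\nu$ is then at most the larger of $t(F)$ and the deposit on the sibling. By~\eqref{eq-Targets}, the living nodes hold at most $8u+D_{\mathrm{dead}}$ in total. A trial in progress holds at most $2u$. Therefore
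\[
D\leq10u+2D_{\mathrm{dead}}+D_{\mathrm{fail}}\leq w/4+4S.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem-Score}
The probes of a run of $P(k,\beta,w)$ always have total weight at most $2w$. If the run returns, then their total weight $V$ is at least $w$, and
\[
\sum_\mu\wt(\mu)\,a(\mu)\geq kV/16,
\]
where $\mu$ ranges over the probes of the run, and $a(\mu)$ is the number of answers to $\mu$ that extend $\rho_\beta$ at the stage of return.
\end{Lemma}

\begin{proof}
We use induction on the level. Level $0$ is clear, so consider a run of $P(k+1,\beta,w)$. Each supplier has at most one call in progress or one batch in stock. By induction, the stocks and the calls in progress together weigh at most
\[
g=\sum_i2w_i=\frac{w}{4(k+1)}.
\]
The batches delivered before the stage of return weigh less than $w$, so the probes of the run always weigh at most $w+g\leq2w$.

Suppose that the run returns, and let $W\geq w$ be the weight of all delivered batches. Then $W\leq V\leq W+g$. In the notation of Lemma~\ref{lem-Accounts}, $D\geq W-g\geq W-w/4$. Hence $4S\geq W-w/2\geq W/2$, so the spoiled probes weigh at least $W/8$.

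For a probe delivered by the supplier of $\beta_i$, the induction hypothesis counts only answers that extend $\rho_{\beta_i}$. All of these extend $\rho_\beta$. A spoiled probe has a further answer that extends $\rho_\beta$ but not $\rho_{\beta_i}$. Since $(k+1)g\leq W$, we obtain
\[
\sum_\mu\wt(\mu)\,a(\mu)\geq\frac{kW}{16}+\frac W8=\frac{(k+2)W}{16}\geq\frac{(k+1)(W+g)}{16}\geq\frac{(k+1)V}{16}.\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor-Top}
The probes of construction $b$ have total weight at most $1$, and its top run never returns.
\end{Corollary}

\begin{proof}
The first claim is immediate from Lemma~\ref{lem-Score}. Every answer $\xi$ to a probe $\mu$ satisfies $\wt(\mu)<4^b\m(\xi)$, and no string answers two probes, as their lengths differ. Hence the sum in Lemma~\ref{lem-Score} is at most $4^b$. If the top run returned, then this sum would be at least $33\cdot4^b/32$.
\end{proof}

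\section{The golden run}\label{sec-Golden}

Throughout this section, $\MP C$ is closed and total, and $X\in\MP L_c(Z)$ for all $(Z,X)\in\MP C$. In view of Lemma~\ref{lem-Constant}, we assume that there is a good fork over every good pair.

\begin{Lemma}\label{lem-Answers}
There is a $b$ with the following property. If $\mu$ is a probe of construction $b$, $(Z,X)\in\MP C$, and $\mu\prec Z$, then $X\uh|\mu|$ eventually becomes an answer to $\mu$.
\end{Lemma}

\begin{proof}
Let $\wt_b(\mu)$ be the weight of $\mu$ if $\mu$ is a probe of construction $b$, and $0$ otherwise. The function $\sum_b2^{-b}\wt_b$ is left-c.e., and it is summable by Corollary~\ref{cor-Top}. By the coding theorem, there is a $\kappa>0$ such that $\m(\mu)\geq\kappa2^{-b}\wt_b(\mu)$ for all $b$ and $\mu$. Choose $b$ with $2^{-b}<2^{-c}\kappa$. Then
\[
\m(X\uh|\mu|)\geq2^{-c}\m(\mu)>4^{-b}\wt_b(\mu).\qedhere
\]
\end{proof}

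Fix such a $b$. The top run of construction $b$ has a good base, never returns, and is never halted. Among all runs with these three properties, fix one of least level, and call it the \emph{golden run}. Its level is positive, so it is a run of some $P(k+1,\beta,w)$. The calls that it makes are never halted. By minimality, each of these calls that has a good base returns. From now on, all terminology refers to the golden run.

\begin{Lemma}\label{lem-Golden}{\ }
\begin{enumerate}[(i)]
\item The total weight ever withdrawn is at most $w$.
\item Suppose that portions are added over time to a collection, all from suppliers of pairs extending $\nu$. If at infinitely many stages less than half of the collection's weight is spoiled, then $\nu$ has a good extension.
\item Fix one or both members of a fork, and suppose that each of them has a good extension. Then every sufficiently late funding step for these members reaches its target.
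\end{enumerate}
\end{Lemma}

\begin{proof}
Item (i) holds because the run never returns.

For (ii), the weight of the collection converges to a positive limit, which is finite by (i). If every probe involved were eventually spoiled, then the spoiled weight would converge to the same limit. So some probe $\mu$, delivered by the supplier of a pair $\gamma$ that extends $\nu$, is never spoiled. We claim that $(\mu,\rho_\gamma)$, which extends $\nu$, is good. Let $Z\succ\mu$. As $\beta$ is good, there is an $X\succ\rho_\beta$ with $(Z,X)\in\MP C$. By Lemma~\ref{lem-Answers}, $X\uh|\mu|$ becomes an answer to $\mu$. It extends $\rho_\beta$, and $\mu$ is never spoiled, so it extends $\rho_\gamma$. This proves the claim.

For (iii), consider the supplier of a good pair $\beta_i$. Each of its calls returns and delivers a batch of weight at least $w_i$. As the golden run never returns, this happens only finitely often. So the supplier's last batch is never completely withdrawn. Therefore a sufficiently late funding step cannot empty all stocks available to a member that has a good extension, and it must reach its target.
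\end{proof}

Call a node \emph{permanent} if it never dies.

\begin{Lemma}\label{lem-Rounds}
Every round ends, and every permanent node has a good extension.
\end{Lemma}

\begin{proof}
Suppose that Part 1 of some round does not end. The tree is finite and does not grow during Part 1. So eventually no more nodes die, the targets are constant, and the same fork is funded forever without reaching its target. Its living members survive infinitely many weedings, so they have good extensions by Lemma~\ref{lem-Golden}(ii). This contradicts Lemma~\ref{lem-Golden}(iii).

If a trial does not end, then after each of its funding steps less than half of either deposit is spoiled. This gives the same contradiction.

Thus there are infinitely many weedings. The root is good, and every other permanent node has a good extension by Lemma~\ref{lem-Golden}(ii).
\end{proof}

\begin{Lemma}\label{lem-Perfect}
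For every permanent node $\pi$, a fork with two permanent members is attached to $\pi$ or to one of its descendants.
\end{Lemma}

\begin{proof}
We first show that infinitely many trials succeed at $\pi$ or its descendants. If not, then the subtree of $\pi$ is finite, so it contains a permanent node $\pi'$ that from some stage on has no living children. By Lemma~\ref{lem-Rounds}, $\pi'$ has a good extension, and hence there is a good fork $F$ over $\pi'$. This fork is tried at $\pi'$ infinitely often. By Lemma~\ref{lem-Golden}(iii), each late trial reaches its target $u\,4^{-h(\pi')}$ in its first funding step. As $h(\pi')$ never increases, an infinite weight is withdrawn, which contradicts Lemma~\ref{lem-Golden}(i).

Now suppose that the lemma fails for $\pi$, and let $h$ be the limiting height of $\pi$. Consider a trial that succeeds at a node $\pi'$ in the subtree of $\pi$, after the height of $\pi$ has settled. If there is no intact fork between $\pi$ and $\pi'$, then $h(\pi')=h$, and the new fork is intact and has deposits $u\,4^{-h}$. Otherwise, the first intact fork between $\pi$ and $\pi'$ is attached to a node of height $h$. By Part 1 of the same round, its deposits are at least $u\,4^{-h}$.

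So at arbitrarily late stages the subtree of $\pi$ contains an intact fork with deposits at least $u\,4^{-h}$. By assumption, each such fork is intact for only finitely many stages. Hence there are infinitely many of them, which again contradicts Lemma~\ref{lem-Golden}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Dichotomy}]
We show that (ii) holds under the assumptions of this section. By Lemma~\ref{lem-Perfect}, every permanent node has a permanent child. It has at most two, and if it has two, then they form a fork.

Given $U\in2^\omega$, walk through the permanent nodes, starting at the root. At a node with one permanent child, move to that child. At a node whose permanent children form a fork with position $p$, move to the child $\nu$ with $\sigma_\nu(p)=U(p)$. Both coordinates grow strictly along the walk. Let $G(U)$ be the union of the first coordinates, and let $H(U)$ be the union of the second coordinates. Every node on the walk has a good extension and $\MP C$ is closed, so
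\[
(G(U),H(U))\in\MP C.
\]

The map $G$ is continuous. The walk up to a node $\pi$ depends only on $U\uh|\sigma_\pi|$, and its later choices are governed by distinct bits of $U$ beyond this initial segment. So by Lemma~\ref{lem-Perfect}, $G$ is not constant on any cone. It remains to find a $d$ such that, for all $U$ and $n$,
\begin{equation}\label{eq-Goal}
K(G(U)\uh n)\leq\min\{K(U\uh n),\,K(H(U)\uh n)\}+d.
\end{equation}

Let $\nu$ be a member of an attached fork $F$, and let $\zeta$ be a string. Let $q(\nu,\zeta)$ be the supremum of $\m_r(\zeta)$ over those rounds $r$ such that, at the end of Part 1, $\nu$ is a living node of the tree and $\zeta\in A(F)$. If there is no such round, let $q(\nu,\zeta)=0$. At the end of Part 1, the deposit on a living $\nu$ is at least $u\sum_{\zeta\in A(F)}\m_r(\zeta)$, and both $A(F)$ and $\m_r$ are non-decreasing in $r$. Hence $u\sum_\zeta q(\nu,\zeta)$ is at most the limiting deposit on $\nu$. By Lemma~\ref{lem-Golden}(i),
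\[
\sum_{\nu,\zeta}q(\nu,\zeta)\leq w/u.
\]
The golden run is a computable process, so $q$ is left-c.e. Apply the coding theorem to the function
\[
\tau\mapsto\sum\{q(\nu,\zeta):\tau\preceq\sigma_\nu\text{ and }|\zeta|=|\tau|\}.
\]
We obtain a $d$ such that $K(\sigma_\nu\uh|\zeta|)\leq K(\zeta)+d$ whenever $\nu$ is a permanent member of a fork $F$ and $\zeta$ eventually belongs to $A(F)$.

Now fix $U$ and $n>|\sigma_\beta|$. Let $\pi$ be the last node on the walk of $U$ with $|\sigma_\pi|<n$, let $\nu$ be the next node, and let $F$ be the fork containing $\nu$. Then $G(U)\uh n=\sigma_\nu\uh n$. The string $H(U)\uh n$ extends $\rho_\pi$, because $|\rho_\pi|\leq|\sigma_\pi|<n$. So it belongs to $A(F)$ by (A). From some stage on, the intact forks on the path to $\pi$ are exactly those with two permanent members, and $U$ agrees with $\sigma_\pi$ at their positions. So $U\uh n$ eventually belongs to $A(F)$ by (B). This proves~\eqref{eq-Goal} for $n>|\sigma_\beta|$. For smaller $n$ we have $G(U)\uh n=\sigma_\beta\uh n$, and it suffices to increase $d$.
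\end{proof}

\section{The $K$-degrees have minimal elements}\label{sec-Minimal}

Fix a sparse set $E$. A \emph{condition} is a $K$-map all of whose values are subsets of $E$. For example, $Z\mapsto Z\cap E$ is a condition. A condition $R'$ \emph{refines} a condition $R$ if $\ran R'\subseteq\ran R$.

If $R$ is a condition and $\sigma$ is a string, let $R^\sigma$ be the map that overwrites the first $|\sigma|$ bits of its argument with $\sigma$ and then applies $R$. This is a condition with range $R([\sigma])$. As $R$ is continuous and not constant, it has two refinements of this form with disjoint ranges.

\begin{Lemma}\label{lem-Dense}
Let $R$ be a condition, let $c\in\omega$, and let $\rho\in2^{<\omega}$. Then $R$ has a refinement $R'$ such that the following holds for every $Y\in\ran R'$. If $\MP L_c(Y)\cap[\rho]$ is non-empty, then it has a member $X$ that is $K$-trivial or satisfies $Y\leqK X$.
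\end{Lemma}

\begin{proof}
Let
\[
\MP C=\{(Z,X):X\in\MP L_c(R(Z))\cap[\rho]\}.
\]
This set is closed because $R$ is continuous, and it is $K$-bounded because the graph of $R$ is. If $\MP C$ is not total, then its first projection, being closed, misses some cone $[\sigma]$, and we take $R'=R^\sigma$. Otherwise, Theorem~\ref{thm-Dichotomy} applies. If (i) holds for $\sigma$, then we again take $R'=R^\sigma$.

Suppose that (ii) holds for $G$ and $d$, and let $R'=R\circ G$. This map is continuous and has a $K$-bounded graph. Let $Z\in\ran G$, let $Y=R(Z)$, and let $X$ be given by (ii). Then $X\in\MP L_c(Y)\cap[\rho]$ and $Y\leqK Z\leqK X$, as required.

It remains to check that $R'$ is not constant on any cone. In the situation above, $Z\in\MP L_d(X)$ and $X\in\MP L_c(Y)$, so $Z\in\MP L_{c+d}(Y)$. By Lemma~\ref{lem-Finite}, $R$ is therefore finite-to-one on $\ran G$. As $G$ takes infinitely many values on every cone, so does $R'$.
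\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Main}]
Choose the sparse set $E$ inside the given infinite computable set. Let $(c_i,\rho_i)_{i\in\omega}$ list $\omega\times2^{<\omega}$. Using Lemma~\ref{lem-Dense}, choose conditions $R_\alpha$ for $\alpha\in2^{<\omega}$ such that
\begin{itemize}
\item $R_{\alpha0}$ and $R_{\alpha1}$ refine $R_\alpha$ and have disjoint ranges, and
\item $R_\alpha$ satisfies the conclusion of Lemma~\ref{lem-Dense} for $c_{|\alpha|}$ and $\rho_{|\alpha|}$.
\end{itemize}
The ranges are non-empty and compact. So for each $f\in2^\omega$ we may choose $Y_f\in\bigcap_i\ran R_{f\uh i}$. These sets are pairwise distinct.

Let $X\leqK Y_f$, say $X\in\MP L_c(Y_f)$. By Lemma~\ref{lem-Finite}, there is a $\rho$ such that $\MP L_c(Y_f)\cap[\rho]=\{X\}$. Let $i$ be such that $(c_i,\rho_i)=(c,\rho)$. Since $Y_f\in\ran R_{f\uh i}$, either $X$ is $K$-trivial or $Y_f\leqK X$. Thus every $Y_f$ that is not $K$-trivial has minimal $K$-degree.

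Only countably many $Y_f$ are $K$-trivial, and by Lemma~\ref{lem-Finite} the $K$-degree of each $Y_f$ is countable. Hence the $Y_f$ represent continuum many minimal $K$-degrees.
\end{proof}

In particular, the $K$-degrees are not dense. Furthermore, minimal degrees occur below every sequence whose complexity is effectively bounded away from that of the $K$-trivial sequences.

\begin{Corollary}
Let $A\in2^\omega$, and suppose that $K(A\uh n)\geq K(n)+g(n)-O(1)$ for some computable, non-decreasing, unbounded $g\colon\omega\to\omega$. Then there are continuum many minimal $K$-degrees below that of $A$. This holds for every Martin-L\"of random $A$.
\end{Corollary}

\begin{proof}
Choose an infinite computable set $E$ with $|E\cap[0,n)|\leq g(n)$ for all $n$. If $Y\subseteq E$, then $Y\uh n$ can be described by a description of $n$ followed by $|E\cap[0,n)|$ further bits. Hence $K(Y\uh n)\leq K(n)+g(n)+O(1)$, so $Y\leqK A$. Now apply Theorem~\ref{thm-Main} to $E$. If $A$ is Martin-L\"of random, then $K(A\uh n)\geq n-O(1)$, and we may take $g(n)=\lfloor n/2\rfloor$.
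\end{proof}

The choice of a golden run is not effective, and our construction makes infinitely many such choices. It therefore leaves the following open.

\begin{Question}
Is there a $\Delta^0_2$ set of minimal $K$-degree? Which finite lattices are isomorphic to initial segments of the $K$-degrees?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Bar} G.~Barmpalias, \emph{Algorithmic randomness and measures of complexity}, Bull. Symbolic Logic \textbf{19} (2013), 318--350.

\bibitem{BV} G.~Barmpalias and C.~S. Vlek, \emph{Kolmogorov complexity of initial segments of sequences and arithmetical definability}, Theoret. Comput. Sci. \textbf{412} (2011), 5656--5667.

\bibitem{CM} B.~F. Csima and A.~Montalb\'an, \emph{A minimal pair of $K$-degrees}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1499--1502.

\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, 2010.

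\bibitem{DHL} R.~G. Downey, D.~R. Hirschfeldt, and G.~LaForte, \emph{Randomness and reducibility}, J. Comput. System Sci. \textbf{68} (2004), 96--114.

\bibitem{DHNS} R.~G. Downey, D.~R. Hirschfeldt, A.~Nies, and F.~Stephan, \emph{Trivial reals}, Proceedings of the 7th and 8th Asian Logic Conferences, Singapore University Press, 2003, 103--131.

\bibitem{HS} R.~H\"olzl and P.~Shafer, \emph{Universality, optimality, and randomness deficiency}, arXiv:1409.8589, 2014.

\bibitem{Liu} L.~Liu, \emph{There is no maximal $K$-degree}, arXiv:2609.11054, 2026.

\bibitem{MS} W.~Merkle and F.~Stephan, \emph{On $C$-degrees, $H$-degrees and $T$-degrees}, 22nd Annual IEEE Conference on Computational Complexity, 2007, 60--69.

\bibitem{MN} J.~S. Miller and A.~Nies, \emph{Randomness and computability: open questions}, Bull. Symbolic Logic \textbf{12} (2006), 390--410.

\bibitem{Nies} A.~Nies, \emph{Lowness properties and randomness}, Adv. Math. \textbf{197} (2005), 274--305.

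\bibitem{RS} A.~Raichev and F.~Stephan, \emph{A minimal $rK$-degree}, Computational Prospects of Infinity, Part II, World Scientific, 2008, 261--269.

\bibitem{Spector} C.~Spector, \emph{On degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{64} (1956), 581--592.

\bibitem{Wang} Y.~Wang, \emph{Incompatibility and the existential theory of the $K$-degrees}, arXiv:2611.38265, 2026.

\end{thebibliography}

\end{document}
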